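\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]

\title{\bf Inference for Interference Using Partial Network Data Without a Graph Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the network that carries spillovers is only partly observed, its missing links are commonly
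imputed from a random graph model. The central limit theorem of Wilkins Reeves, Lubold,
Chandrasekhar and McCormick for this approach requires the graph model to be correct and to be
estimated faster than the outcome model. We remove both requirements in two settings. First,
if treatment is randomized within surveyed traits, aggregated relational data (ARD) alone give
asymptotically normal estimators and valid confidence sets on a fixed graph of any density. This
covers nonlinear one-step exposures and linear two-step exposures. Second, for exposures of any
fixed depth, including hearing and contagion models, $O(M)$ randomly named neighbors give a
central limit theorem at every ratio of survey error to outcome noise. We then show that the
division between these settings is sharp. In the linear $T$-step hearing model on $n$ nodes, with
ARD and $M$ link queries, the minimax rate over all designs, adaptive surveys and estimators is
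$n^{-1/2}$ for $T\le2$ and $\min(n,M+1)^{-1/2}$ for $T\ge3$. In particular, from three steps on,
no procedure based on ARD alone is uniformly consistent, even with a number of traits
proportional to $n$.
\end{abstract}

\section{Introduction}

Under interference, a person's outcome responds to the treatments given to other people. The
response is usually described through an exposure map on a network \citep{aronow}. Because a
network census is costly, many studies collect less. A leading example is aggregated relational
data (ARD), in which respondents count their contacts with each of several traits.

\citet{wlcm}, henceforth WLCM, develop inference for this situation on a single network. They fit
a graph model to the partial data and average a complete-data estimating function over the fitted
model. Their main result, Theorem~3.2, gives asymptotic normality of the resulting $Z$-estimator.
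It assumes that the graph model is correct, that its parameter is estimated with error
$o_P(s(n))$, and that $s(n)=o(r(n))$, where $r(n)$ is the standard deviation of the estimating
function. Typically $r(n)=n^{-1/2}$. Dense blockmodels meet this requirement. As WLCM note in their
Appendix~A.2.3.2, the rate $\sqrt{\log n/n}$ available for latent space and beta models does not.
They leave open the case where $s(n)/r(n)$ does not vanish.

This paper dispenses with the graph model, and so with the condition on its rate. The graph is
fixed throughout, and the averaging is done over randomness that the researcher controls. We prove
three results.
\begin{enumerate}
\item Under a saturation design stratified by the surveyed traits, ARD alone give a central limit
theorem at rate $r(n)$ for nonlinear one-step and linear two-step exposures
(Theorem~\ref{thm:ard}). Beyond identification, the graph need only be free of dominant hubs, and
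this condition cannot be dropped. Confidence sets can be computed from the ARD
(Corollary~\ref{cor:ci}).
\item Under any design, and for exposures of any fixed depth, $O(M)$ randomly named neighbors give
a central limit theorem for every sequence $M\to\infty$ (Theorem~\ref{thm:probe}). A bounded number
of names per person on average attains the complete-data rate, however large the degrees are.
\item In the linear hearing model we find the minimax rate for every depth and every survey budget,
over all designs and adaptive surveys (Theorem~\ref{thm:minimax}). The depths and rates in the
first two results cannot be improved.
\end{enumerate}
The first two theorems replace the graph model by a requirement on the design or on the survey, so
they do not contain the theorem of WLCM as a special case. The third shows that some replacement is
unavoidable. The statement one would most want, that ARD suffice for every exposure map with no
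graph model, is false.

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:env} sets out the model.
Section~\ref{sec:inf} treats estimation and inference, and Section~\ref{sec:design} treats design
and the minimax rate. Section~\ref{sec:conc} concludes. Proofs are in the supplementary material.

\subsection{Related Work}\label{sec:related}

We begin with partial network data. Averaging over a fitted graph model goes back to
\citet{chandra}. It is developed for ARD by \citet{breza20,breza23} and for peer effects by
\citet{boucher}. More recently, \citet{sun} impute links nonparametrically from egocentric samples,
and \citet{hayes} smooth noisy low-rank networks. Both retain a random graph model. \citet{marray}
corrects linear spillover regressions on sampled links using aggregate degree statistics. The
closest work on ARD is \citet{tseng}. That paper studies partial identification of a linear
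spillover slope when some people do not respond, isolates the Berkson error that arises under
randomized treatment, and proposes asking respondents how many of their contacts are treated. Our
respondents need not know who is treated. We know of no earlier result giving the depth threshold
or the rates of Theorem~\ref{thm:minimax}.

We turn to design-based inference. Averaging an exposure over the assignment mechanism is the idea
behind the exposure probabilities of \citet{aronow} and the recentering of \citet{borusyak}, both
for known networks. \citet{yu} and \citet{cortez} estimate the total effect with no network data,
using baseline measurements or a staggered rollout. \citet{li} and \citet{park} prove central limit
theorems for the direct effect under smooth responses, on random graphs and on convergent sequences
of fixed graphs respectively.

Several of our tools are borrowed. Normal approximation through coordinate differences is in the
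spirit of \citet{chatterjee}, and the coupling of fixed-count and independent assignment is due to
\citet{hajek}. The unbiased estimator of a smooth function of a mean is that of \citet{blanchet},
building on \citet{rhee}. Backward exploration of a cascade comes from \citet{borgs}, and
\citet{eckles} study costly link queries for seeding. Our threshold is related to the classical
fact that one product of a symmetric matrix with a vector determines two of its moments
\citep{golub}.

\section{Environment}\label{sec:env}

Let $G\in\{0,1\}^{n\times n}$ be the adjacency matrix of a simple undirected graph, with degrees
$d_i$ and maximum degree $\Delta\ge1$. We write $i\sim j$ when $G_{ij}=1$. The graph and the
covariates are nonrandom and may change arbitrarily with $n$. If they are drawn from a model, our
results apply conditionally on the draw. Treatments $\va\in\{0,1\}^n$, covariates and outcomes
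$Y_i$ are observed. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm,
$\preceq$ for the positive semidefinite order and $\top$ for transposition. A superscript $T$ is
always a power.

\subsection{A structural causal model}

As in WLCM, $Y_i=f_Y(S_i,V_i,\varepsilon_Y;\beta_0)$. Here the exposure $V_i$ depends on $\va$ and
$G$, the confounder $S_i$ depends on the covariates and $G$, and the noise $\varepsilon_Y$ may be
dependent across nodes. The target $\beta_0$ is an interior point of a compact convex set
$\mathcal B\subset\R^p$. A \emph{one-step} exposure depends on own treatment and on counts of treated
neighbors. The \emph{hearing model} of \citet{banerjee} with $T$ steps depends on $(G^t\va)_i$ for
$t\le T$. In \emph{simple contagion}, treated nodes are seeds, each directed link transmits
independently with probability $q$, and $Y_i$ records infection by round $T$.

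\subsection{Examples of Partially Measured Network Data}

\begin{example}[Aggregated relational data]
The nodes are partitioned into strata $k(j)\in\{1,\dots,K\}$ of sizes $n_k$, and we observe
$X^*_{ik}=\sum_jG_{ij}1\{k(j)=k\}$. If the surveyed traits overlap, we may use any partition whose
indicators are linear combinations of the trait indicators.
\end{example}

\begin{example}[Referrals]
In an interview, a respondent reports their degree and can be asked for names. Each name is uniform
among the neighbors not yet named in that interview, and counts as one \emph{referral}. A person
can be interviewed again, independently. Following one name at a time produces a simple random
walk, the usual idealization of respondent-driven sampling \citep{goel}.
\end{example}

\section{Inference}\label{sec:inf}

Both of our estimators solve an equation $m_n(\hat\beta)=0$. We keep the usual identification and
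uniform convergence conditions, which correspond to A1 and A2 of WLCM.

\begin{assumption}[Regularity of an estimating function $m_n$]\label{as:z}
The function $m_n:\mathcal B\to\R^p$ is continuously differentiable. There are nonrandom continuously
differentiable functions $g_n$ with $g_n(\beta_0)=0$ and $D_n=\nabla g_n(\beta_0)$ such that:
\begin{enumerate}[label=A\arabic*.,ref=A\arabic*]
\item\label{A1} $\liminf_n\inf_{|\beta-\beta_0|\ge\epsilon}|g_n(\beta)|>0$ for all $\epsilon>0$, the
matrices $D_n$ and $D_n^{-1}$ are bounded, and the $\nabla g_n$ are equicontinuous at $\beta_0$.
\item\label{A2} $\sup_{\beta\in\mathcal B}\{|m_n-g_n|+\|\nabla m_n-\nabla g_n\|\}=o_P(1)$.
\end{enumerate}
\end{assumption}

\subsection{Inference with aggregated relational data}

Fix saturations $\tau_1,\dots,\tau_K\in[0,1]$. In the \emph{independent design}, the $a_j$ are
independent Bernoulli$(\tau_{k(j)})$. In the \emph{fixed-count design}, a uniformly chosen set of
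exactly $\tau_kn_k$ nodes is treated in each stratum, independently across strata. This is the
saturation design of WLCM. For it we assume that $K$ is fixed and that $n_k/n$, $\tau_k$ and
$1-\tau_k$ are bounded away from zero.

Let $N_{ik}$ be the unobserved number of treated neighbors of $i$ in stratum $k$, and let
$N_i=(N_{ik})_{k\le K}$. Let $N_i^\circ$ have independent Binomial$(X^*_{ik},\tau_k)$ coordinates, and
let $\E^\circ$ average over $N_i^\circ$ alone. Under the independent design, $N_i$ has the law of
$N_i^\circ$ and is independent of $a_i$, whatever the graph. The design thus supplies the
distribution that would otherwise come from a graph model.

\begin{definition}
Functions $\phi_i,\chi_i$ with values in $\R^p$, computable from the covariates and the ARD, form a
\textbf{reducible moment} if, for every $\va$,
\begin{equation}\label{eq:red}
\sum_i\E[\phi_i(Y_i,a_i;\beta_0)\mid\va]=\sum_i\chi_i(a_i,N_i;\beta_0).
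\end{equation}
\end{definition}

\begin{algorithm}[ht]
\caption{$Z$-estimation from ARD with no graph model}\label{alg}
\begin{algorithmic}[1]
\State Choose a reducible moment $(\phi_i,\chi_i)$ for the outcome model.
\State Compute $\psi_i(\beta)=\phi_i(Y_i,a_i;\beta)-\E^\circ\chi_i(a_i,N_i^\circ;\beta)$.
\State Solve $m_n(\hat\beta)=0$, where $m_n=n^{-1}\sum_i\psi_i$.
\end{algorithmic}
\end{algorithm}

\begin{example}[One-step regression]\label{ex:reg}
Let $\E[Y_i\mid\va]=h_i(a_i,N_i;\beta_0)$, where $h_i$ may involve covariates and $X_i^*$. Take
$\phi_i=w_iY_i$ and $\chi_i=w_ih_i$ for bounded weights $w_i(a_i;\beta)$. If the mean is linear in
$a_i$ and the treated fraction of neighbors, one choice of weights gives least squares on
$(1,a_i,\sum_k\tau_kX^*_{ik}/d_i)$. Then \ref{A1} asks that the expected Gram matrix of these
regressors be uniformly nonsingular, which can be checked before the experiment.
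\end{example}

\begin{example}[One-step likelihood]
Let $Y_i$ have density $f_i(y\mid a_i,N_i;\beta_0)$ given $\va$. Take
$\phi_i=\nabla_\beta\log\E^\circ f_i(y\mid a_i,N_i^\circ;\beta)$ and $\chi_i=\int\phi_if_i\,dy$. This
is the iterated expectation of the score used by WLCM, with the binomial law in place of the graph
model.
\end{example}

\begin{example}[Two-step hearing]\label{ex:two}
Let $\E[Y_i\mid\va]$ be linear in $1$, $a_i$, $(G\va)_i/\Delta$ and $(G^2\va)_i/\Delta^2$, and take
$\phi_i=w_{k(i)}(a_i)Y_i$ with bounded weights. The ARD do not determine the law of $(G^2\va)_i$.
However, the symmetry of $G$ gives
\[
\sum_iw_{k(i)}(a_i)(G^2\va)_i=\sum_j\Big(\sum_kN_{jk}\Big)
\sum_k\big\{w_k(1)N_{jk}+w_k(0)(X^*_{jk}-N_{jk})\big\},
\]
so \eqref{eq:red} holds once the $j$th term on the right is assigned to $\chi_j$.
\end{example}

\subsection{Asymptotic Results}

Put $\bar\chi_i(\beta)=\chi_i(a_i,N_i;\beta)-\E^\circ\chi_i(a_i,N_i^\circ;\beta)$. By \eqref{eq:red},
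\begin{equation}\label{eq:dec}
m_n(\beta_0)=\mathcal E_n+F(\va)/n,\qquad
\mathcal E_n=m_n(\beta_0)-\E[m_n(\beta_0)\mid\va],\qquad F=\sum_i\bar\chi_i(\beta_0).
\end{equation}
The first term is outcome noise and the second is the error from not observing the exposures.
Define the \emph{load} of node $j$ by $\kappa_j=1+\sum_{i\sim j}1/d_i$.

\begin{assumption}[Conditions for inference from ARD]\label{as:r}\mbox{}
\begin{enumerate}[label=R\arabic*.,ref=R\arabic*]
\item\label{R1} \textbf{Outcome noise.} There are nonrandom matrices $\Sigma_n$, with all eigenvalues
of exact order $r(n)^2$, such that
$\E[\exp(\mathrm i t^\top\Sigma_n^{-1/2}\mathcal E_n)\mid\va]\to e^{-|t|^2/2}$ in probability for
each $t$.
\item\label{R2} \textbf{Smoothness.} For a constant $L$ and all $i$ with $d_i\ge1$, the map
$v\mapsto\chi_i(a_i,v;\beta_0)$ on $\prod_k\{0,\dots,X^*_{ik}\}$ has first differences of norm at
most $L/d_i$, and pure and mixed second differences of norm at most $L/d_i^2$.
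\item\label{R3} \textbf{No dominant hub.} $\sum_j\kappa_j^2=O(n^2r(n)^2)$ and
$\max_j\kappa_j=o(nr(n))$.
\end{enumerate}
\end{assumption}

Let $\Var^\circ$ denote covariance under the independent design. For that design, set
$\Lambda_n=\Var^\circ F$. For the fixed-count design, let $\Lambda_n$ be $\Var^\circ$ of the residual
of $F$ after linear regression on the $K$ numbers of treated nodes per stratum.

\begin{theorem}[Single network asymptotics with no graph model]\label{thm:ard}
Let $m_n$ be as in Algorithm~\ref{alg}, and let Assumptions~\ref{as:z} and \ref{as:r} hold. Under
either design, a root exists with probability tending to one, and any choice of root satisfies
\[
\Gamma_n^{-1/2}D_n(\hat\beta-\beta_0)\to_dN(0,I_p),\qquad\Gamma_n=\Sigma_n+n^{-2}\Lambda_n .
\]
Moreover $\|\Gamma_n\|=O(r(n)^2)$ and $\Lambda_n\preceq(\Delta+1)\sum_i\Var^\circ\bar\chi_i(\beta_0)$.
\end{theorem}

Condition \ref{R1} is the counterpart of condition C1 of WLCM, but it concerns only the outcome
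noise. The dependence created by shared neighbors is handled in the proof. Condition \ref{R2} holds
if $\chi_i$ has two bounded derivatives in the fractions $N_i/d_i$, and it holds in
Example~\ref{ex:two}. When degrees are bounded it holds for every bounded $\chi_i$, including
threshold responses.

Take $r(n)=n^{-1/2}$. Then \ref{R3} holds if the nonzero degrees are within a constant factor of one
another, at any density. It also holds if $\sum_jd_j^2=O(n)$ and $\Delta=o(\sqrt n)$. Both conditions
can be read from the ARD. The first covers dense latent space and beta models with link
probabilities bounded below. So for these exposures we obtain root-$n$ inference in the cases that
WLCM single out as too slow. In Example~\ref{ex:reg}, the global average treatment effect on the
realized graph is the known function $n^{-1}\sum_i\{h_i(1,X_i^*;\beta)-h_i(0,0;\beta)\}$ of $\beta$,
to which the delta method applies.

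The $o$ in \ref{R3} cannot be weakened to $O$. Take a star with $\lfloor\sqrt n\rfloor$ leaves
together with a matching of the other nodes. Use one stratum with the independent design at
$\tau=1/2$, and let $Y_i=\beta_0N_i/d_i+\varepsilon_i$ with independent standard normal errors.
The choice $\phi_i=Y_i$ gives $\hat\beta=2\bar Y$. Since $\sum_iN_i/d_i=\sum_j(\kappa_j-1)a_j$, the
limit of $\sqrt n(\hat\beta-\beta_0)$ is a normal variable plus $\beta_0$ times an independent random
sign. This is not normal when $\beta_0\ne0$.

The matrix $\Lambda_n$ depends on which neighbors are shared, but its upper bound depends on the
graph only through the ARD. Define
\[
\hat\Gamma(\beta)=\frac1{n^2}\sum_i\big\{\psi_i(\beta)\psi_i(\beta)^\top
+(\Delta+1)\Var^\circ\bar\chi_i(\beta)\big\}.
\]

\begin{corollary}\label{cor:ci}
Let \ref{R2} and \ref{R3} hold with $r(n)=n^{-1/2}$. Suppose that the outcomes are independent given
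$\va$ and that $\E[|\psi_i(\beta_0)|^4\mid\va]\le C$. Suppose also that
$n^{-1}\sum_i\Var(\psi_i(\beta_0)\mid\va)=n\Sigma_n+o_P(1)$, where $n\Sigma_n$ is nonrandom with
eigenvalues bounded away from $0$ and $\infty$. Then \ref{R1} holds, and the set
\[
\{\beta:m_n(\beta)^\top\hat\Gamma(\beta)^{-1}m_n(\beta)\le\chi^2_{p,1-\alpha}\}
\]
covers $\beta_0$ with asymptotic probability at least $1-\alpha$.
\end{corollary}

Under \ref{R2}, $\|\Var^\circ\bar\chi_i(\beta_0)\|\le L^2/(4d_i)$. The correction in
$\hat\Gamma(\beta_0)$ is therefore $O(1/n)$ when degrees are comparable, however large they are. The
factor $\Delta+1$ cannot be reduced below $\Delta$. On a union of complete bipartite graphs
$K_{\Delta,\Delta}$, with one stratum and a common function $\chi_i=\chi(N_i)$, we have
$\Var^\circ F=\Delta\sum_i\Var^\circ\bar\chi_i$.

\subsection{Inference with referrals}

We now allow deeper exposures and an arbitrary design. Let
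$\tilde m_i(\beta)=\tilde m(Y_i,S_i,V_i;\beta)$ be any complete-data moment, and let
$\bar m_n=n^{-1}\sum_i\tilde m_i$. Write $\mathcal D=(\mathbf Y,\va)$. Let $\|\cdot\|_{C^2}$ be the
supremum over $\mathcal B$ of a function and its first two derivatives.

\begin{definition}
A \textbf{probe} is a random twice continuously differentiable function $\hat m$ on $\mathcal B$,
computed from $\mathcal D$, the covariates and a bounded expected number of referrals, such that
$\E[\hat m(\beta)\mid\mathcal D]=\bar m_n(\beta)$ for all $\beta$ and
$\E[\|\hat m\|_{C^2}^4\mid\mathcal D]=O_P(1)$.
\end{definition}

\begin{lemma}\label{lem:probe}
For fixed $T$, a probe exists in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Walk exposures.} The unobserved part of $(S_i,V_i)$ is $v_i=\E_i\zeta$. Here $\zeta$ is
a function, with values in a fixed Euclidean ball, of the treatments, covariates and degrees along a
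$T$-step simple random walk from $i$. On that ball and $\mathcal B$, all derivatives of
$\tilde m_i(v;\beta)$ of order at most two in $v$ and at most two in $\beta$ are continuous and
bounded by $B_i$, with $n^{-1}\sum_iB_i^4=O_P(1)$.
\item \textbf{Bounded degree.} $\Delta=O(1)$, the pair $(S_i,V_i)$ is any function of the ball of
radius $T$ around $i$, and $n^{-1}\sum_i\|\tilde m_i\|_{C^2}^4=O_P(1)$.
\item \textbf{Simple contagion.} $q=\beta\bar q$ for a known $\bar q\le1$ with $\bar q\Delta=O(1)$,
$\mathcal B\subset[0,1]$, and $\tilde m_i=w_i\{Y_i-P_\beta(Y_i=1\mid\va)\}$ with bounded observed
weights.
\end{enumerate}
\end{lemma}

Case (a) includes the hearing model with a smooth link such as the logistic. Indeed, for the walk
$i=i_0,i_1,\dots$, we have $(G^t\va)_i/\Delta^t=\E_i[a_{i_t}\prod_{s<t}d_{i_s}/\Delta]$.

\begin{theorem}[Asymptotics at every survey size]\label{thm:probe}
Let $\bar m_n$ satisfy Assumption~\ref{as:z}, and let
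$\Sigma_n^{-1/2}\bar m_n(\beta_0)\to_dN(0,I_p)$ for nonrandom $\Sigma_n$ with bounded condition
number. Let $m_n$ be the average of $M$ probes that are independent and identically distributed given
$\mathcal D$. Suppose that $\Var(\hat m(\beta_0)\mid\mathcal D)=\Omega_n+o_P(1)$, where $\Omega_n$ is
nonrandom with eigenvalues bounded away from $0$ and $\infty$. Then for every sequence
$M\to\infty$, a root of $m_n$ exists with probability tending to one, and any choice of root
satisfies
\[
(\Sigma_n+\Omega_n/M)^{-1/2}D_n(\hat\beta-\beta_0)\to_dN(0,I_p).
\]
\end{theorem}

The first sentence of the theorem is what one would assume with the whole graph in hand. The role of
$s(n)$ is played by $M^{-1/2}$, and its ratio to $r(n)=\|\Sigma_n\|^{1/2}$ is unrestricted. When
$r(n)=n^{-1/2}$, taking $M$ of order $n$ gives the complete-data rate, and taking $M/n\to\infty$
gives the complete-data covariance.

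\section{Experimental Design}\label{sec:design}

The bound on $\Lambda_n$ is available before treatment is assigned. Given working values for
$\beta_0$ and the noise covariance, the search over saturations proposed by WLCM can thus be run
without simulating graphs. We ask instead a more basic question: can a better design, or a better
survey, carry Theorem~\ref{thm:ard} past two steps or improve the rate in Theorem~\ref{thm:probe}?

\subsection{The Minimax Rate}

Consider the hearing model in its simplest form,
\begin{equation}\label{eq:model}
\mathbf Y=\beta\,W^T\va+\varepsilon,\qquad W=G/n,\qquad\varepsilon\sim N(0,I_n),\qquad\beta\in[0,1],
\end{equation}
where $G$ is any graph with minimum degree at least $n/4$. A \emph{strategy} sees the ARD and may
make up to $M$ queries. Each query is a referral or asks whether a given pair is linked. At a time of
its choosing, the strategy selects $\va$ and observes $\mathbf Y$. It finally reports $\hat\beta$.
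Every choice may be randomized and may depend on everything seen so far. Let
\[
R_T(n,M)=\inf_{\text{strategies}}\ \sup_{G,\beta}\ \E|\hat\beta-\beta|.
\]

\begin{theorem}[Minimax rate]\label{thm:minimax}
Let $T\ge1$, $n\ge4T$ and $M\ge0$. Take any partition into strata whose sizes are multiples of $2T$.
Then, up to constant factors depending only on $T$,
\[
R_T(n,M)\asymp\begin{cases}n^{-1/2},&T\le2,\\ \min(n,M+1)^{-1/2},&T\ge3.\end{cases}
\]
\end{theorem}

For $T\ge3$ and $M=0$ the risk stays bounded away from zero, even with $n/(2T)$ traits. To reach the
complete-data rate, order $n$ queries are necessary and sufficient. The lower bound uses a
one-parameter family of random graphs that all have the same ARD. It therefore persists when a
correct parametric graph model is known, unless that model is identified by the ARD, as the
blockmodels of WLCM are. The family comes from the following lemma, which is where the threshold
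$T\ge3$ enters.

\begin{lemma}\label{lem:curve}
Let $T\ge3$, $h=2T$ and $x=(T+1,T,\dots,T)^\top\in\R^h$. There are $\delta_0>0$ and symmetric
$h\times h$ matrices $P_\delta$, $0\le\delta\le\delta_0$, such that $P_0$ has entries in $(0,1)$,
$\|P_\delta-P_0\|\le C\delta$, $P_\delta\one=x$, and
\[
(1+\delta)P_\delta^Tv=P_0^Tv\qquad\text{for all }v\in\mathrm{span}(\one,x).
\]
\end{lemma}

\section{Conclusions}\label{sec:conc}

Inference from partial network data does not always need a graph model. Randomizing within surveyed
traits suffices for one-step and linear two-step exposures. For deeper exposures a sample of names
suffices, and in the hearing model we have determined how large that sample must be.

Some limits remain. The outcome model must be correct. The confidence sets of Corollary~\ref{cor:ci}
can be conservative. Exposures of unbounded depth, such as averages over connected components, are
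not covered. The lower bound is a worst case attained on dense graphs. It leaves open what ARD alone
can achieve at three or more steps under a correct latent space model that is estimated slowly.

\newpage
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{A.\arabic{section}}
\renewcommand{\theHsection}{A.\arabic{section}}
\numberwithin{equation}{section}

\section{Proofs of Theorems}

Both central limit theorems use the following standard step.

\begin{lemma}\label{lem:z}
Let $m_n$ satisfy Assumption~\ref{as:z}, and let $\Gamma_n^{-1/2}m_n(\beta_0)\to_dN(0,I_p)$ for
nonrandom $\Gamma_n$ with bounded condition number. Then a root exists with probability tending to
one, and any choice of root satisfies $\Gamma_n^{-1/2}D_n(\hat\beta-\beta_0)\to_dN(0,I_p)$.
\end{lemma}

\begin{proof}
By \ref{A1}, there is a fixed closed ball around $\beta_0$ on which
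$\|I-D_n^{-1}\nabla g_n\|\le1/4$. By \ref{A2}, with probability tending to one the map
$\beta\mapsto\beta-D_n^{-1}m_n(\beta)$ is a $\frac12$-contraction of this ball into itself, so a root
exists. Every root is consistent by \ref{A1} and \ref{A2}. Integrating $\nabla m_n$ along the segment
from $\beta_0$ to $\hat\beta$ gives $0=m_n(\beta_0)+(D_n+o_P(1))(\hat\beta-\beta_0)$. Hence
$D_n(\hat\beta-\beta_0)=-(I+o_P(1))m_n(\beta_0)$. Conjugating an $o_P(1)$ matrix by $\Gamma_n^{1/2}$
leaves it $o_P(1)$, because the condition number is bounded. The claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ard}}

\begin{proof}
Put $\sigma_n=nr(n)$, $\pi_j=\tau_{k(j)}$ and $\kappa_*=\max_j\kappa_j$. We have $\kappa_j\ge1$ and
$\sum_j\kappa_j\le2n$, so \ref{R3} gives $\sqrt n=O(\sigma_n)$. For a function $H$ on $\{0,1\}^n$, let
$\partial_jH$ be its value at $a_j=1$ minus its value at $a_j=0$. Under the independent design, the
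Efron--Stein inequality gives
\begin{equation}\label{eq:es}
\Var H\le\tfrac14\sum_j\sup|\partial_jH|^2.
\end{equation}
Fix a unit vector $u$ and let $f=u^\top F$. Write $b_j=\sup|\partial_jf|$, write
$b_{jl}=\sup|\partial_j\partial_lf|$ for $j\ne l$, and set $b_{jj}=0$.

\medskip\noindent\textbf{Difference bounds.}
The term $\bar\chi_i=\bar\chi_i(\beta_0)$ depends only on the treatments of $i$ and its neighbors, and
it vanishes if $i$ is isolated. By \ref{R2}, $|\bar\chi_i|\le L$. For distinct neighbors $j,l$ of $i$,
\[
|\partial_i\bar\chi_i|\le2L,\quad|\partial_j\bar\chi_i|\le L/d_i,\quad
|\partial_i\partial_j\bar\chi_i|\le2L/d_i,\quad|\partial_j\partial_l\bar\chi_i|\le L/d_i^2.
\]
Thus $b_{jl}$ is at most $L\sum_{i\sim j,\,i\sim l}d_i^{-2}$, plus $2L(1/d_j+1/d_l)$ if $j\sim l$.
Summing,
\begin{equation}\label{eq:b}
b_j\le2L\kappa_j,\qquad\sum_lb_{jl}\le3L\kappa_j.
\end{equation}

\noindent\textbf{The independent design.}
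Here $\E f=0$, and $\Var f=O(\sigma_n^2)$ by \eqref{eq:es}, \eqref{eq:b} and \ref{R3}. The Doob
decomposition is
\[
f=\sum_j(a_j-\pi_j)\gamma_j,\qquad\gamma_j=\E[\partial_jf\mid a_1,\dots,a_{j-1}].
\]
Its increments are bounded by $2L\kappa_*=o(\sigma_n)$. The sum of their conditional variances is
$Q=\sum_j\pi_j(1-\pi_j)\gamma_j^2$, and $\E Q=\Var f$. Since $|\gamma_j|\le b_j$ and
$|\partial_l\gamma_j|\le b_{jl}$, we have $|\partial_lQ|\le\sum_jb_jb_{jl}\le6L^2\kappa_*\kappa_l$.
By \eqref{eq:es},
\[
\Var Q\le9L^4\kappa_*^2\sum_l\kappa_l^2=o(\sigma_n^4).
\]
Martingale differences that are bounded by constants tending to zero, and whose conditional variances
sum to $s^2+o_P(1)$ for a constant $s$, have a sum converging in law to $N(0,s^2)$
\citep[Corollary~3.1]{hall}. So along any subsequence on which $\Var f/\sigma_n^2\to s^2$, we have
$f/\sigma_n\to_dN(0,s^2)$.

\medskip\noindent\textbf{The fixed-count design.}
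Draw $\va$ from the independent design and let $e_k=\tau_kn_k-\sum_{k(j)=k}a_j=O_P(\sqrt n)$. Call the
\emph{pool} of stratum $k$ its untreated nodes if $e_k\ge0$, and its treated nodes otherwise. Switch
the treatments of $|e_k|$ nodes chosen uniformly from each pool. By symmetry, the result $\va'$
follows the fixed-count design. Let $\mathcal J$ be the switched set, and let $\rho$ be the largest
sampling fraction in a pool, so that $\rho=O_P(n^{-1/2})$. Switching one coordinate at a time gives
\[
\Big|f(\va')-f(\va)-\sum_{j\in\mathcal J}(a_j'-a_j)\partial_jf(\va)\Big|\le\sum_{j,l\in\mathcal J}b_{jl}.
\]
Given $\va$, the right side has mean at most $\rho^2\sum_{j,l}b_{jl}=O_P(1)$. The sum on the left has
conditional variance at most $\rho\sum_jb_j^2=o_P(\sigma_n^2)$. Its conditional mean is
$\sum_ke_k\hat\lambda_k$, where $\hat\lambda_k$ is the average of $\partial_jf(\va)$ over pool $k$.

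Let $\lambda_k=n_k^{-1}\sum_{k(j)=k}\E\partial_jf$, which is $O(1)$ by \eqref{eq:b}. Since
$\partial_jf$ does not depend on $a_j$, the sum $\sum_{k(j)=k}a_j\partial_jf$ has mean
$n_k\tau_k\lambda_k$. By \eqref{eq:es}, its variance is at most
$\sum_l(b_l+\sum_jb_{jl})^2=O(\sigma_n^2)$. The same holds with $1-a_j$ and $1-\tau_k$ in place of
$a_j$ and $\tau_k$. Dividing by the pool size gives $\hat\lambda_k=\lambda_k+O_P(\sigma_n/n)$.
Therefore
\[
f(\va')=\tilde f(\va)+o_P(\sigma_n),\qquad\tilde f=f-\sum_j\lambda_{k(j)}(a_j-\pi_j).
\]
Because $\mathrm{Cov}(f,a_j)=\pi_j(1-\pi_j)\E\partial_jf$, the function $\tilde f$ is the residual of
$f$ after regression on the stratum totals. Hence $\Var\tilde f=u^\top\Lambda_nu\le\Var f$. Also
$\tilde f$ satisfies \eqref{eq:b} with a larger constant, so the previous step applies to it.

\medskip\noindent\textbf{Asymptotic normality.}
In both designs $\|\Lambda_n\|=O(\sigma_n^2)$, so the eigenvalues of $\Gamma_n$ have exact order
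$r(n)^2$. Any subsequence has a further subsequence on which $\Sigma_n/r(n)^2\to\Sigma$ and
$\Lambda_n/\sigma_n^2\to\Lambda$. Along it, $F/\sigma_n\to_dN(0,\Lambda)$ by the Cram\'er--Wold device.
Since $F$ is a function of the treatments, \eqref{eq:dec} and \ref{R1} show that the characteristic
function of $m_n(\beta_0)/r(n)$ converges to that of $N(0,\Sigma+\Lambda)$. Thus
\begin{equation}\label{eq:score}
\Gamma_n^{-1/2}m_n(\beta_0)\to_dN(0,I_p)
\end{equation}
along the whole sequence, and Lemma~\ref{lem:z} applies.

\medskip\noindent\textbf{The variance bound.}
Under the independent design, expand $u^\top\bar\chi_i=\sum_{S\ne\emptyset}c_{iS}\,\omega_S$ in the
orthonormal products $\omega_S=\prod_{j\in S}(a_j-\pi_j)/\sqrt{\pi_j(1-\pi_j)}$, omitting nodes with
$\pi_j\in\{0,1\}$. If $c_{iS}\ne0$ and $j\in S$, then $i=j$ or $i\sim j$. So for each $S$ at most
$\Delta+1$ coefficients are nonzero. By the Cauchy--Schwarz inequality,
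\[
u^\top\Lambda_nu\le\Var f=\sum_S\Big(\sum_ic_{iS}\Big)^2\le(\Delta+1)\sum_i\Var(u^\top\bar\chi_i).
\qedhere
\]
\end{proof}

\subsection{Proof of Corollary~\ref{cor:ci}}

\begin{proof}
Lyapunov's theorem, applied given $\va$, yields \ref{R1}. Hence \eqref{eq:score} holds, as its proof
did not use Assumption~\ref{as:z}. Write $\psi_i=\psi_i(\beta_0)$. By Chebyshev's inequality given
$\va$,
\[
\frac1n\sum_i\psi_i\psi_i^\top=\frac1n\sum_i\E[\psi_i\psi_i^\top\mid\va]+o_P(1)\succeq n\Sigma_n+o_P(1).
\]
With the bound on $\Lambda_n$, this gives $\hat\Gamma(\beta_0)\succeq(1-o_P(1))\Gamma_n$. The statistic
at $\beta_0$ is then at most $(1+o_P(1))|\Gamma_n^{-1/2}m_n(\beta_0)|^2$, which converges in law to
$\chi_p^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:probe}}

\begin{proof}
Choose $i$ uniformly. It suffices to estimate $\tilde m_i$ without bias, with the required moment and
cost bounds.

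(a) Write $g(v)=\tilde m_i(v;\cdot)$. Draw $\ell\ge1$ with probability
$p_\ell\propto2^{-5\ell/4}$ and run $2^\ell$ independent walks from $i$, where a walk at an isolated
node stays in place. Let $\zeta_1$ be the value of $\zeta$ on the first walk, and let
$\zeta',\zeta''$ be its averages over the two halves of the walks. Set
\[
\hat m=g(\zeta_1)+\frac{Z_\ell}{p_\ell},\qquad
Z_\ell=g\Big(\frac{\zeta'+\zeta''}2\Big)-\frac{g(\zeta')+g(\zeta'')}2.
\]
The expected number of referrals is at most $T\sum_\ell p_\ell2^\ell<\infty$. Taylor's theorem in
$v$, applied to $g$ and its $\beta$-derivatives, gives
$\|Z_\ell\|_{C^2}\le CB_i|\zeta'-\zeta''|^2$. For averages of bounded independent vectors,
$\E|\zeta'-\zeta''|^8\le C2^{-4\ell}$. So, given $\mathcal D$ and $i$,
\[
\E\|\hat m\|_{C^2}^4\le CB_i^4\Big(1+\sum_\ell p_\ell^{-3}2^{-4\ell}\Big)\le C'B_i^4.
\]
Let $\mu_\ell$ be the expectation of $g$ at an average of $2^\ell$ walks. Then
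$\E Z_\ell=\mu_\ell-\mu_{\ell-1}$, and the series converges absolutely. Hence
$\E\hat m=\lim_\ell\mu_\ell=g(v_i)$ by bounded convergence.

(b) Ask every node within distance $T$ of $i$ for all of its neighbors, and return $\tilde m_i$. This
takes a bounded number of referrals.

(c) Explore breadth first from $i$. Each node $j$ first reached at depth less than $T$ gives
Binomial$(d_j,\bar q)$ names, and each name is recorded as a directed link into $j$. This retains
each examined directed link independently with probability $\bar q$. Suppose $H$ links are recorded.
Let $\varpi(\beta)$ be the probability that, after keeping each of them with probability $\beta$,
there is a path of length at most $T$ from a seed to $i$. Every such path among the retained links of
the whole graph is explored, so $\E\varpi(\beta)=P_\beta(Y_i=1\mid\va)$. Return
$w_i(Y_i-\varpi(\beta))$. The function $\varpi$ is the restriction to the diagonal of a multilinear
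map $[0,1]^H\to[0,1]$, so $|\varpi'|\le H$ and $|\varpi''|\le2H^2$. Finally, $H$ is dominated by the
size of $T$ generations of a Binomial$(\Delta,\bar q)$ branching process. Each moment of that size is
bounded, because $\bar q\Delta=O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:probe}}

\begin{proof}
Dominated convergence gives $\E[\nabla\hat m\mid\mathcal D]=\nabla\bar m_n$. By Chebyshev's inequality
given $\mathcal D$, the differences $m_n-\bar m_n$ and $\nabla m_n-\nabla\bar m_n$ tend to zero in
probability at each $\beta$. Both are Lipschitz on $\mathcal B$ with constants that are $O_P(1)$. A
finite net then shows that the convergence is uniform. So $m_n$ satisfies Assumption~\ref{as:z} with
the same $g_n$.

Let $U_1=\Sigma_n^{-1/2}\bar m_n(\beta_0)$ and
$U_2=(\Omega_n/M)^{-1/2}\{m_n(\beta_0)-\bar m_n(\beta_0)\}$. By Lyapunov's theorem, the characteristic
function of $U_2$ given $\mathcal D$ converges in probability to that of $N(0,I_p)$. Since $U_1$ is a
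function of $\mathcal D$, we get $(U_1,U_2)\to_dN(0,I_{2p})$. With $\Gamma_n=\Sigma_n+\Omega_n/M$,
\[
\Gamma_n^{-1/2}m_n(\beta_0)=A_nU_1+A_n'U_2,\qquad A_nA_n^\top+A_n'A_n'^\top=I_p,
\]
where $A_n=\Gamma_n^{-1/2}\Sigma_n^{1/2}$ and $A_n'=\Gamma_n^{-1/2}(\Omega_n/M)^{1/2}$ are nonrandom
and bounded. Along every subsequence on which they converge, the limit law is $N(0,I_p)$. The
condition number of $\Gamma_n$ is bounded, as are those of its two summands. Lemma~\ref{lem:z}
completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:curve}}

\begin{proof}
Let $\mathcal A$ be the affine space of symmetric matrices $P$ with $P\one=x$. It contains
$xx^\top/(2T^2+1)$, whose entries lie in $(0,1)$ because $T\ge3$. It also contains a matrix for which
the vectors $z_t=P^t\one$, $0\le t<h$, are linearly independent. To see this, take an orthonormal
basis whose first two vectors come from Gram--Schmidt applied to $\one,x$. In this basis, the
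constraint $P\one=x$ fixes the first column to be $(*,b,0,\dots,0)^\top$ with $b\ne0$. Any symmetric
tridiagonal completion with nonzero off-diagonal entries will do. So $\det(z_0,\dots,z_{h-1})$ is a
nonzero polynomial on $\mathcal A$, and we may fix $P=P_0\in\mathcal A$ with both properties.

Let $\mathcal S$ be the space of symmetric $E$ with $Ez_0=Ez_T=0$. We claim that the derivative at
zero of the map $E\mapsto(P+E)^T\one$, from $\mathcal S$ to $\R^h$, is onto. This derivative is
$E\mapsto\sum_{t=1}^{T-1}P^{T-1-t}Ez_t$. Suppose that $w$ is orthogonal to its range, and put
$w_t=P^{T-1-t}w$. Then
\begin{equation}\label{eq:orth}
\sum_{t=1}^{T-1}w_t^\top Ez_t=0\qquad\text{for all }E\in\mathcal S.
\end{equation}
Let $\xi_0,\dots,\xi_{h-1}$ be the basis dual to the $z_t$. For $s,t\notin\{0,T\}$, the matrix
$E=\xi_s\xi_t^\top+\xi_t\xi_s^\top$ lies in $\mathcal S$.

First take $1\le t\le T-1$ and $s>T$. Then \eqref{eq:orth} reads $\xi_s^\top w_t=0$, so each $w_t$ lies
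in $\mathrm{span}(z_0,\dots,z_T)$. In particular $w=w_{T-1}=\sum_{j=0}^Tc_jz_j$. Then
$w_1=\sum_jc_jz_{j+T-2}$, in which all indices are below $h$. This forces $c_j=0$ for $j>2$.

Next take $1\le s,t\le T-1$. Then \eqref{eq:orth} reads
\[
0=\xi_s^\top w_t+\xi_t^\top w_s=2c_{s+t-T+1},
\]
where coefficients with negative index are zero. The sum $s+t$ ranges over $2,\dots,2T-2$. Because
$T\ge3$, this range includes $T-1$, $T$ and $T+1$. So $c_0=c_1=c_2=0$ and $w=0$, proving the claim.

By the implicit function theorem there is a smooth curve $E_\delta\in\mathcal S$ with $E_0=0$ such
that $P_\delta=P+E_\delta$ satisfies $P_\delta^T\one=z_T/(1+\delta)$ for small $\delta$. Since
$E_\delta z_0=0$, we have $P_\delta\one=x$. Since $E_\delta z_T=0$,
\[
(1+\delta)P_\delta^Tx=(1+\delta)P_\delta P_\delta^T\one=P_\delta z_T=Pz_T=P^Tx.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}}

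\begin{proof}
Constants in this proof depend only on $T$.

\medskip\noindent\textbf{Upper bounds.}
Take $\va=\one$. Then $\bar Y=\beta A+\bar\varepsilon$, where
$A=n^{-1}\one^\top W^T\one\ge4^{-T}$. For $T=1,2$ we have $A=n^{-T-1}\sum_id_i^T$, which the ARD
determine, and we set $\hat A=A$. For $T\ge3$, $A$ is the mean of $\prod_{t<T}(d_{i_t}/n)\in[0,1]$ along
a random walk with uniform start. If $M\ge T$, let $\hat A$ average this product over
$\lfloor M/T\rfloor$ walks, so that $\E|\hat A-A|\le CM^{-1/2}$. If $M<T$, the trivial bound
$R_T\le1$ suffices. Let $\hat\beta$ minimize $|\bar Y-b\hat A|$ over $b\in[0,1]$. Then
\[
A|\hat\beta-\beta|\le2|\bar Y-\beta\hat A|+|\hat A-A|\le2|\bar\varepsilon|+3|\hat A-A|,
\]
which gives both upper bounds.

\medskip\noindent\textbf{The lower bound $n^{-1/2}$.}
We use Le Cam's bound: if two hypotheses have parameters $\eta$ apart and data laws within total
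variation $1/2$, then one of the two risks is at least $\eta/4$. Fix the complete graph and compare
$\beta=0$ with $\beta=n^{-1/2}$. The entries of $W^T\va$ lie in $[0,1]$, so for any strategy the
Kullback--Leibler divergence is at most $1/2$. Pinsker's inequality gives $R_T\ge n^{-1/2}/4$. It
remains to prove $R_T\ge c(M+1)^{-1/2}$ when $T\ge3$ and $M\le n$.

\medskip\noindent\textbf{A family of graphs with the same ARD.}
Take $h$, $x$ and $P_\delta$ from Lemma~\ref{lem:curve}. Let $\mathcal M$ be the set of $h\times h$
zero-one matrices whose row sums and column sums both equal $x$. By total unimodularity, its convex
hull consists of all matrices with these margins and entries in $[0,1]$. The entries of $P_0$ lie in
$(0,1)$. So $P_0$ is in the relative interior of the hull, and the affine span of $\mathcal M$ contains
every matrix with these margins. Hence $P_0$ is the mean of a law $\nu_0$ with full support on
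$\mathcal M$. Perturbing $\nu_0$ linearly in $P_\delta-P_0$, and reducing $\delta_0\le1$ if necessary,
we obtain laws $\nu_\delta$ on $\mathcal M$ with mean $P_\delta$ and
$\KL(\nu_0,\nu_\delta)\le C\delta^2$.

Split the strata into $J=n/h\ge2$ groups of $h$ nodes, each inside one stratum. In group $u$, give the
first node type $1$. Assign types $2,\dots,h$ to the others by a uniform permutation $\sigma_u$. For
$u<v$ draw $B_{uv}\sim\nu_\delta$, with all draws independent. Link the node of type $s$ in group $u$
to the node of type $t$ in group $v$ when $B_{uv}(s,t)=1$. There are no links within groups.

The first node of each group has exactly $T+1$ neighbors in every other group, and each remaining
node has exactly $T$. The ARD are therefore nonrandom and do not depend on $\delta$. Every degree is at
least $T(J-1)\ge n/4$. Hypothesis $\delta$ is this random graph together with
$\beta_\delta=b(1+\delta)$, for a constant $b\le1/2$ chosen below.

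We may give the strategy more information. We answer each query by revealing $B_{uv}$, $\sigma_u$ and
$\sigma_v$ for one pair of groups of its choice. This answers a question about a pair of nodes. It also
simulates a referral. The respondent has a known number of unnamed neighbors in each group, so the
strategy can draw the group of the next name itself, and then draw the name from the revealed block.
We also reveal all the $\sigma_u$ immediately after $\va$ is chosen.

\medskip\noindent\textbf{Replacing the graph by its mean in the outcomes.}
Let $\bar W_\delta$ have $(i,j)$ entry $P_\delta(\text{type of }i,\text{type of }j)/n$. Both $W$ and
$\bar W_\delta$ have norm at most one. Condition on the types, and let $y$ be a unit vector with blocks
$y_u$. Then
\[
y^\top(G-\E G)y=2\sum_{u<v}y_u^\top(B_{uv}-P_\delta)y_v
\]
is a sum of independent centered terms bounded by $2h|y_u||y_v|$. By Hoeffding's inequality, its
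absolute value exceeds $t$ with probability at most $2e^{-t^2/(4h^2)}$. A union bound over a
$\frac14$-net of at most $9^n$ unit vectors gives $\E\|G-\E G\|\le C\sqrt n$. The matrix
$\E G-n\bar W_\delta$ is block diagonal with norm at most $h$. So
$\E\|W-\bar W_\delta\|\le Cn^{-1/2}$.

Let $\mathbb P_\delta$ be the law of everything the strategy sees under hypothesis $\delta$. Let
$\mathbb Q_\delta$ be the corresponding law when the outcomes are instead drawn from
$N(\beta_\delta\bar W_\delta^T\va,I_n)$. The two experiments differ only in this draw. Since
$|\va|\le\sqrt n$ and $\|W^T-\bar W_\delta^T\|\le T\|W-\bar W_\delta\|$,
\[
\mathrm{TV}(\mathbb P_\delta,\mathbb Q_\delta)\le\tfrac12\beta_\delta\,\E|(W^T-\bar W_\delta^T)\va|
\le bT\sqrt n\,\E\|W-\bar W_\delta\|\le Cb.
\]
Fix $b$ so that this is at most $1/8$.

\medskip\noindent\textbf{Comparing the hypotheses.}
Under $\mathbb Q_\delta$, the outcomes depend only on $\va$ and the types, which have been revealed. So
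each newly revealed block has conditional law $\nu_\delta$, and the permutations have the same
conditional laws for all $\delta$. The chain rule gives
\begin{equation}\label{eq:kl}
\KL(\mathbb Q_0,\mathbb Q_\delta)\le CM\delta^2+
\tfrac12\E_0\big|(b\bar W_0^T-\beta_\delta\bar W_\delta^T)\va\big|^2 .
\end{equation}
Let $\bar a\in\R^h$ list the treated fraction of each type. The entry of $\bar W_\delta^T\va$ at a node
of type $s$ is $h^{-T}(P_\delta^T\bar a)_s$. Obtain $\alpha$ from $\bar a$ by replacing its last $h-1$
coordinates by their average, so that $\alpha\in\mathrm{span}(\one,x)$. By Lemma~\ref{lem:curve}, the
matrix $bP_0^T-\beta_\delta P_\delta^T$ annihilates $\alpha$ and has norm at most $C\delta$. The last
term of \eqref{eq:kl} is thus at most $Cn\delta^2\,\E_0|\bar a-\alpha|^2$.

When $\va$ is chosen, at most $2M$ of the permutations have been revealed. Given the history and $\va$,
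the others are independent and uniform. Each coordinate of $\bar a-\alpha$ is an average over the $J$
groups of terms bounded by one. The terms from unrevealed groups are conditionally independent and
centered. Hence $\E_0|\bar a-\alpha|^2\le C(M^2/n^2+1/n)$. As $M\le n$,
\[
\KL(\mathbb Q_0,\mathbb Q_\delta)\le C\delta^2(M+1).
\]
Take $\delta=c(M+1)^{-1/2}$, with $c\le\delta_0$ small enough that Pinsker's inequality gives
$\mathrm{TV}(\mathbb Q_0,\mathbb Q_\delta)\le1/4$. Then
$\mathrm{TV}(\mathbb P_0,\mathbb P_\delta)\le1/2$. The supremum over graphs is at least the average
under either hypothesis, so Le Cam's bound gives $R_T(n,M)\ge b\delta/4$.
\end{proof}

\end{document}
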